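\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\title{On almost all planar meshes,\\ every finite-volume stencil is admissible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
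High-order finite-volume schemes recover a polynomial of degree $k$ from its averages over a stencil of mesh cells. We prove that, for almost every position of the nodes of a planar polygonal mesh and for every $k$, every stencil with $\dim\PP_k$ cells determines the polynomial. A shape-regular triangulation has arbitrarily small perturbations on which all such connected interior stencils are uniformly well conditioned. In each dimension $d\geq3$ the first statement is false, but for meshes of bounded valence it holds after oversampling by a factor $1+O(1/k)$.
\end{abstract}

\section{Introduction}

\subsection{The main results}

Let $\cT$ be a mesh in $\R^d$ with set of nodes $V$. The cells of $\cT$ are arbitrary polygons if $d=2$ and simplices if $d\geq3$; the precise definitions are in Appendix~\ref{s:app}. Let $\cA(\cT)\subset(\R^d)^V$ be the open set of node positions $x=(x_v)_{v\in V}$ that give a mesh with the same connectivity as $\cT$.

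Let $\PP_k$ be the space of real polynomials on $\R^d$ of total degree at most $k$, and let $N_k:=\dim\PP_k=\binom{k+d}{d}$. A \emph{stencil} is any set $S$ of cells. Define
\[
A_{S,k}:\PP_k\to\R^S,\qquad A_{S,k}f:=(\avg_Tf)_{T\in S},\qquad \avg_Tf:=\frac1{|T|}\int_Tf .
\]
A stencil with $N_k$ cells is \emph{admissible} if $A_{S,k}$ is invertible, that is, if any prescribed cell averages are attained by exactly one polynomial in $\PP_k$.

Our main result says that, in the plane, the connectivity of a mesh never forces a stencil to be inadmissible.

\begin{theorem}[Admissibility of all stencils on almost every planar mesh]\label{t:main}
Let $d=2$ and let $S$ be a stencil of $\cT$. There is a nonzero polynomial $P_S$ in the coordinates of the nodes of $S$ such that, if $x\in\cA(\cT)$ and $P_S(x)\neq0$, then
\begin{equation}\label{e:maxrank}
\rank A_{S,k}=\min\{|S|,N_k\}\qquad\text{for all }k\geq0 .
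\end{equation}
Consequently, for $x$ in an open dense subset of $\cA(\cT)$ of full measure, and for all $k$, every stencil with $N_k$ cells is admissible.
\end{theorem}

An exceptional set is unavoidable: on a Cartesian grid, a row of $N_k$ cells is inadmissible for every $k\geq1$. If the boundary nodes are held fixed, then Theorem~\ref{t:main} applies, for almost every position of the other nodes, to all stencils without boundary nodes. This restriction cannot be dropped, since three triangles with a common apex and with bases on one line have collinear centroids.

The second result is uniform in the mesh size. We call a stencil \emph{connected} if the closure of the union of its cells is connected, and we write $K_S$ for the convex hull of that closure.

\begin{theorem}[Uniform conditioning after a small perturbation]\label{t:uniform}
For every $\theta>0$ there is $\varepsilon_0>0$ with the following property. Given $0<\varepsilon\leq\varepsilon_0$ and $k\geq0$, there is $C=C(k,\theta,\varepsilon)$ such that the following holds for every triangulation of a Lipschitz polygon with all angles at least $\theta$. One can move each interior node by at most $\varepsilon$ times the length of its shortest edge, obtaining a triangulation with all angles at least $\theta/2$ on which
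\begin{equation}\label{e:stable}
\|f\|_{L^\infty(K_S)}\leq C\max_{T\in S}|\avg_Tf|\qquad\text{for all }f\in\PP_k
\end{equation}
for every connected stencil $S$ with $N_k$ cells and no boundary nodes.
\end{theorem}

Thus every one of these stencils reconstructs with order $k+1$. Indeed, let $R_Su\in\PP_k$ have the same averages on $S$ as $u\in C^{k+1}(K_S)$. Applying \eqref{e:stable} to the difference between $R_Su$ and a Taylor polynomial of $u$ gives
\[
\|u-R_Su\|_{L^\infty(K_S)}\leq C'(k,\theta,\varepsilon)\,(\diam K_S)^{k+1}\max_{|\gamma|=k+1}\|\partial^\gamma u\|_{L^\infty(K_S)} .
\]

The third result shows that Theorem~\ref{t:main} does not extend to any higher dimension, although it remains true there to leading order in $k$.

\begin{theorem}[Dimensions three and higher]\label{t:higher}
Let $d\geq3$.
\begin{enumerate}[(i)]
\item For each $1\leq k\leq d$ there are a mesh $\cT$ and a connected stencil with $N_k$ cells that is inadmissible for every $x\in\cA(\cT)$.
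\item For each $\Delta$ there is $C=C(d,\Delta)$ such that the following holds. If each node of $\cT$ belongs to at most $\Delta$ cells, then, for almost every $x\in\cA(\cT)$, the map $A_{S,k}$ is injective for all $k$ and all $S$ with $|S|\geq N_k+C(k+1)^{d-1}$.
\end{enumerate}
\end{theorem}

We do not determine the least amount of oversampling needed when $d\geq3$.

\subsection{The context of Theorems \ref{t:main}--\ref{t:higher}}

Reconstruction from cell averages is the first step of the essentially non-oscillatory (ENO) and weighted ENO schemes on unstructured meshes \cite{HC,Abgrall,Friedrich}. These schemes choose among, or combine, many stencils according to the data, and each stencil used must be admissible. In one dimension this is automatic, because a polynomial with zero average on $k+1$ disjoint intervals has $k+1$ zeros. In higher dimensions, admissibility is usually assumed, tested numerically, or bypassed by solving a least-squares problem on a larger stencil \cite{BF,DK}.

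The same question appears in approximation theory, as the unisolvence of \emph{histopolation}, and in finite element exterior calculus, as the unisolvence of \emph{weights}; see \cite[\S2.2]{BSS}. The earlier positive results known to us are of three kinds.
\begin{enumerate}
\item \emph{Specially arranged cells.} Unisolvent subdivisions of a triangle are constructed in \cite{BZ}. In \cite{BDEN}, sufficiently small triangles containing the Padua points are shown to be unisolvent.
\item \emph{High degree.} A signed combination of triangles on $\nu$ given nodes in general position is determined by its moments of order at most $\nu-3$ \cite{GPSS}. Similarly, the averages over all segments joining $k+2$ points in general position are unisolvent for $\PP_k$ \cite{Hakopian}. The first of these results gives \eqref{e:maxrank} for $k\geq\nu-3$, whereas a stencil with $N_k$ cells has of order $k^2$ nodes or more.
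\item \emph{Cells with a node of their own.} If the simplices of a stencil can be ordered so that each has a node belonging to no earlier one, then admissibility for almost every $x$ follows by adding one cell at a time.
\end{enumerate}
A large compact patch of triangles has about twice as many cells as nodes, and so cannot be ordered as in the last item. The inadmissible configurations always form an algebraic set; the difficulty is to show that this set is not everything. Part (i) of Theorem~\ref{t:higher} shows that it can be everything, and that in three dimensions this happens for linear, quadratic, and cubic reconstruction. To our knowledge, Theorem~\ref{t:main} is the first result that covers arbitrary stencils of minimal size.

\subsection{The idea of the proof, and structure of the paper}

The moments of a cell are polynomials in the node positions (\S\ref{s:poly}). It therefore suffices to find one position of the nodes, not necessarily forming a mesh, at which the relevant determinant is nonzero. Galkowski, Meliani, and Spence \cite{GMS} use a reduction of this type for the Helmholtz Galerkin matrix, and reach a good configuration by pushing nodes in one direction until the mesh degenerates. Here we push one node at a time, and push it to infinity. There are three ingredients.
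\begin{enumerate}
\item Suppose that $m$ independent combinations of the cells of $S$ depend on a node $v$. When $v$ tends to infinity, these combinations see only the highest-degree terms of a polynomial. The other combinations are the cells of a smaller stencil, obtained by erasing $v$. Erasing a node merges cells, so we need general polygons even to treat triangulations.
\item The $m$ conditions need not use up a whole degree, and they may spill over from one degree into the next. We therefore prove the result for \emph{every} space lying between $\PP_{k-1}$ and $\PP_k$. A Wronskian argument shows that the direction in which $v$ escapes can be chosen so that no condition is lost (\S\ref{s:infinity}). This step is in the spirit of the differential Horace method of Alexander and Hirschowitz \cite{AH}; for this use of the Wronskian, compare \cite{CM}.
\item The degeneration works provided that $\binom{m+1}2\leq|S|$. Euler's formula shows that a planar stencil always has a node satisfying this inequality (\S\ref{s:choice}).
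\end{enumerate}
Section~\ref{s:proof} combines these ingredients to prove Theorem~\ref{t:main}, together with analogues for integrals over edges. Theorems~\ref{t:uniform} and~\ref{t:higher} are proved in \S\ref{s:uniform} and \S\ref{s:higher}.

\subsection{Use of AI}

This article, including its proofs, was produced by the AI system Claude. The proofs use no computer calculations.

\section{Polynomial dependence of the moments on the nodes}\label{s:poly}

In this section $d\geq2$. A \emph{cycle} is an alternating function $z:V^d\to\R$ such that
\[
\sum_{u\in V}z(u,u_2,\dots,u_d)=0\qquad\text{for all }u_2,\dots,u_d\in V.
\]
The oriented boundary $\partial T$ of a cell is a cycle. For a stencil $S$, let
\[
\cZ(S):=\spn\{\partial T:T\in S\}.
\]
The values of $\sum_Tc_T\partial T$ are the jumps of the compactly supported function $\sum_Tc_T1_T$. Hence $\dim\cZ(S)=|S|$.

For any $x\in(\R^d)^V$, any cycle $z$, and any polynomial $f=f(y)$, define
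\begin{equation}\label{e:I}
I_z(f):=\sum_\sigma z(\sigma)\int_{[x_\sigma]}\omega,\qquad\text{where }d\omega=f\,dy_1\wedge\dots\wedge dy_d .
\end{equation}
Here $\omega$ is a polynomial form, $\sigma$ runs over the $d$-element subsets of $V$ (each in one chosen order), and $[x_\sigma]$ is the oriented, possibly degenerate, simplex with vertices $x_u$, $u\in\sigma$. By Stokes' theorem, $I_z(f)$ does not depend on the choice of $\omega$, and $I_{\partial T}(f)=\int_Tf$ when $x\in\cA(\cT)$.

Let $\cR:=\R[[\xi_1,\dots,\xi_d]]$. Let $H_k\subset\cR$ be the space of homogeneous polynomials of degree $k$, and let $\fm^k$ be the space of series with no terms of degree less than $k$; thus $\fm^0=\cR$. We collect the moments of $z$ in the series
\[
\Phi_z:=\sum_{j\geq0}\frac{(j+d)!}{j!}\,I_z\big((\xi\cdot y)^j\big)\in\cR,
\]
and write $\Phi(\cZ):=\{\Phi_z:z\in\cZ\}$. The coefficient of $\xi^\gamma$ in $\Phi_z$ is a fixed positive multiple of $I_z(y^\gamma)$. Therefore
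\begin{equation}\label{e:rank}
\rank\big(\cZ\ni z\mapsto I_z|_{\PP_k}\big)=\rank\big(\Phi:\cZ\to\cR/\fm^{k+1}\big),
\end{equation}
and this number equals $\rank A_{S,k}$ when $\cZ=\cZ(S)$ and $x\in\cA(\cT)$.

We use the classical formula for the averages over a simplex with vertices $p_0,\dots,p_e$,
\begin{equation}\label{e:simplex}
\sum_{j\geq0}\binom{j+e}{e}\avg_{[p_0,\dots,p_e]}(\xi\cdot y)^j=\prod_{i=0}^e\frac1{1-\xi\cdot p_i}
\end{equation}
(see, e.g., \cite{BBDKV,GPSS}). It follows by expanding in barycentric coordinates $\lambda$, since the average of $\lambda^\gamma$ is $e!\,\gamma!/(e+|\gamma|)!$.

\begin{lemma}\label{l:formula}
For every cycle $z$ and every $x$,
\begin{equation}\label{e:Phi}
\Phi_z=\sum_\sigma z(\sigma)\,\frac{\det x_\sigma}{\prod_{u\in\sigma}(1-\xi\cdot x_u)} .
\end{equation}
In particular, each coefficient of $\Phi_z$ is a polynomial in $x$.
\end{lemma}

\begin{proof}
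If $f$ is homogeneous of degree $j$, we may take $\omega$ to be $f/(j+d)$ times the contraction of the volume form with the vector field $y$. Then
\begin{equation}\label{e:cone}
\int_{[x_\sigma]}\omega=\frac{\det x_\sigma}{(j+d)\,(d-1)!}\,\avg_{[x_\sigma]}f .
\end{equation}
Now apply \eqref{e:simplex} with $e=d-1$.
\end{proof}

We say that a property holds for \emph{generic} values of some parameters if it holds outside the zero set of a nonzero polynomial. By Lemma~\ref{l:formula}, a lower bound on the rank \eqref{e:rank} that holds for one $x$ holds for generic $x$.

\section{Sending one node to infinity}\label{s:infinity}

Given a space of cycles $\cZ$ and a node $v$, define
\[
\cZ^v:=\{z\in\cZ:z(v,\cdot)=0\},\qquad m_v(\cZ):=\dim\cZ-\dim\cZ^v .
\]
By \eqref{e:Phi}, $\Phi_z$ is independent of $x_v$ when $z\in\cZ^v$.

Fix the positions of all nodes other than $v$, fix $t\in\R^{d-1}$, and put
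\begin{equation}\label{e:deform}
x_v:=\tau^{-1}a,\qquad a:=(1,t),\qquad \tau\to0^+ .
\end{equation}
We use $\ell:=\xi\cdot a$ and $\eta:=(\xi_2,\dots,\xi_d)$ as the variables of $\cR$. Separating the terms of \eqref{e:Phi} that involve $v$ gives
\begin{equation}\label{e:split}
\Phi_z=\Psi_z+\frac{g_z}{\tau-\ell},\qquad
g_z:=\sum_\rho z(v,\rho)\,\frac{\det(a,x_\rho)}{\prod_{u\in\rho}(1-\xi\cdot x_u)}=:\sum_\beta g_{z,\beta}(\ell)\,\eta^\beta ,
\end{equation}
where $\rho$ runs over the $(d-1)$-element subsets of $V\setminus\{v\}$. Neither $\Psi_z$ nor $g_z$ depends on $\tau$, and each $g_{z,\beta}$ is analytic near $0$. Write $x_u=(x_{u,1},x_u')$ and $\alpha_u:=x_u'-x_{u,1}t\in\R^{d-1}$. Then $\xi\cdot x_u=\ell x_{u,1}+\eta\cdot\alpha_u$, and so
\begin{equation}\label{e:trace}
g_z|_{\ell=0}=\sum_\rho z(v,\rho)\,\frac{\det\alpha_\rho}{\prod_{u\in\rho}(1-\eta\cdot\alpha_u)} .
\end{equation}

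\begin{lemma}\label{l:coeff}
As $\tau\to0^+$, the coefficient of $\ell^i\eta^\beta$ in $\Phi_z$ is $\tau^{-i-1}g_{z,\beta}(\tau)+O(|z|)$.
\end{lemma}

\begin{proof}
We have
\[
\frac{g_{z,\beta}(\ell)}{\tau-\ell}=g_{z,\beta}(\tau)\sum_{i\geq0}\frac{\ell^i}{\tau^{i+1}}+\frac{g_{z,\beta}(\ell)-g_{z,\beta}(\tau)}{\tau-\ell}.
\]
The last term is linear in $z$ and analytic in $(\ell,\tau)$ near $(0,0)$. Its Taylor coefficients in $\ell$ are therefore $O(|z|)$, as are the coefficients of $\Psi_z$.
\end{proof}

For the rest of this section, $d=2$. We call a linear subspace $J\subset\cR$ \emph{sandwiched} if $\fm^{k+1}\subset J\subset\fm^k$ for some $k\geq0$. If $J$ has codimension $n\geq1$, we choose $k$ so that $J\neq\fm^k$. Then
\begin{equation}\label{e:ns}
n=\binom{k+1}2+s,\qquad s:=\dim(\fm^k/J)\in\{1,\dots,k+1\}.
\end{equation}

\begin{lemma}\label{l:wronskian}
For all but finitely many $t\in\R$, the elements $\ell^{k-j}\eta^j$, $0\leq j<s$, form a basis of $\fm^k/J$.
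\end{lemma}

\begin{proof}
Let $c(t)$ be the class of $(\xi_1+t\xi_2)^k$ in $\fm^k/J$. These powers span $H_k$, so the $s$ coordinates of $c(t)$ are linearly independent polynomials in $t$. Their Wronskian is therefore a nonzero polynomial. Finally, $c^{(j)}(t)$ is a nonzero multiple of the class of $\ell^{k-j}\eta^j$.
\end{proof}

The next lemma is the inductive step. It is essential that the space $J'$ in its statement does not depend on the positions of the nodes.

\begin{lemma}\label{l:step}
Let $d=2$, let $J$ be sandwiched of codimension $n$, and suppose that $m:=m_v(\cZ)$ satisfies $m\geq1$ and $\binom{m+1}2\leq n$. Then there is a sandwiched $J'$ of codimension $n-m$ with the following property: if $\Phi(\cZ^v)+J'=\cR$ for some $x$, then $\Phi(\cZ)+J=\cR$ for some $x$.
\end{lemma}

\begin{proof}
By \eqref{e:ns}, either $m\leq k$ or $m=s=k+1$. Fix $t$ as in Lemma~\ref{l:wronskian}.

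\emph{Step 1: definition of $J'$.} If $m\leq s$, let
\[
J':=J+\spn\{\ell^{k-j}\eta^j:0\leq j<m\}.
\]
If $m>s$, then $m\leq k$, and we let
\[
U:=\spn\{\ell^{k-1-j}\eta^j:0\leq j<m\},\qquad Q:=\{q\in U:\ell q\in J\},\qquad J':=\fm^k+Q .
\]
In the second case, multiplication by $\ell$ maps $U$ onto $\fm^k/J$ by Lemma~\ref{l:wronskian}, so $\dim Q=m-s$. In both cases $J'$ is sandwiched, contains $J$, and has codimension $n-m$.

\emph{Step 2: the nodes other than $v$.} Let $\cY$ be a complement of $\cZ^v$ in $\cZ$. By \eqref{e:trace},
\[
g_{z,j}(0)=\sum_uz(v,u)\,\alpha_u^{j+1}.
\]
We claim that, for generic positions of the nodes other than $v$,
\begin{equation}\label{e:iso}
\cY\ni z\mapsto\big(g_{z,j}(0)\big)_{0\leq j<m}\in\R^m\quad\text{is an isomorphism.}
\end{equation}
Indeed, there are nodes $u_1,\dots,u_m$ such that the numbers $z(v,u_i)$ are coordinates on $\cY$. If $\alpha_{u_i}=i$ and all other $\alpha_u$ vanish, then the matrix of \eqref{e:iso} is $(i^{j+1})$, which is invertible. This proves the claim.

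Assume that $\Phi(\cZ^v)+J'=\cR$ for some, and hence for generic, positions. Fix the nodes other than $v$ so that this equality and \eqref{e:iso} both hold, and define $x_v$ by \eqref{e:deform}.

\emph{Step 3: the limit $\tau\to0^+$.} By \eqref{e:iso}, for small $\tau$ there are $z_j=z_j(\tau)\in\cY$, bounded in $\tau$, with $g_{z_j,j'}(\tau)=\delta_{jj'}$ for $0\leq j,j'<m$. Let
\[
\Gamma_j:=\tau^{k+1-j}\Phi_{z_j}\in\Phi(\cZ).
\]
By Lemma~\ref{l:coeff}, the coefficient of $\ell^i\eta^{j'}$ in $\Gamma_j$ is
\[
\tau^{(k-i-j')+(j'-j)}\,g_{z_j,j'}(\tau)+O(\tau^{k+1-j}).
\]
The factor $g_{z_j,j'}(\tau)$ is $0$ for $j'<j$, is $1$ for $j'=j$, and is bounded for $j'>j$. Since $j\leq m-1\leq k$, it follows that
\begin{align}
\Gamma_j&=\ell^{k-j}\eta^j+O(\tau)&&\text{in }\cR/\fm^{k+1},\label{e:top}\\
\tau^{-1}\Gamma_j&=\ell^{k-1-j}\eta^j+O(\tau)&&\text{in }\cR/\fm^{k},\quad\text{provided that }m\leq k.\label{e:next}
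\end{align}

We claim that, along a sequence $\tau\to0^+$, finitely many elements of $\Phi(\cZ)$ converge in $\cR/J$ to a spanning set of $J'/J$. If $m\leq s$, this is \eqref{e:top}. If $m>s$, define $\Gamma_q:=\sum_jq_j\Gamma_j$ for $q=\sum_jq_j\ell^{k-1-j}\eta^j\in U$. By \eqref{e:top}, $\Gamma_q=\ell q+O(\tau)$ in $\cR/J$, and the limits $\ell q$ span $\fm^k/J$. For $q$ in a basis of $Q$ we have $\ell q\in J$, so $\tau^{-1}\Gamma_q$ is bounded in $\cR/J$. After passing to a subsequence it converges, and by \eqref{e:next} its limit lies in $q+\fm^k/J$. This proves the claim.

The space $\Phi(\cZ^v)$ does not depend on $\tau$ and, together with $J'/J$, spans $\cR/J$. Spanning is an open condition. Hence $\Phi(\cZ)+J=\cR$ for some small $\tau$.
\end{proof}

\section{Choice of the node and Euler's formula}\label{s:choice}

Let $d=2$. We now show that there is always a node to which Lemma~\ref{l:step} applies.

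\begin{definition}\label{d:peel}
The zero space is \emph{peelable}. Recursively, a nonzero space of cycles $\cZ$ is \emph{peelable} if there is a node $v$ such that $\cZ^v$ is peelable and
\begin{equation}\label{e:peel}
m_v(\cZ)\geq1,\qquad\binom{m_v(\cZ)+1}2\leq\dim\cZ .
\end{equation}
\end{definition}

If the cycles in $\cZ$ are supported on the edges of a graph and $v$ is not isolated, then
\begin{equation}\label{e:degree}
m_v(\cZ)\leq\deg v-1,
\end{equation}
because the numbers $z(v,u)$ sum to zero.

\begin{lemma}\label{l:planar}
If $S$ is a stencil of a planar mesh, then $\cZ(S)$ is peelable.
\end{lemma}

\begin{proof}
We use induction on $n:=|S|$. Write $z\in\cZ(S)$ as $\sum_Tc_T\partial T$, and set $c_T:=0$ for the faces not in $S$, including the unbounded one. Then $z(v,\cdot)=0$ if and only if $c$ takes the same value on all faces around $v$. Deleting $v$ and its edges fuses these faces into one. Therefore $\cZ(S)^v=\cZ(S')$, where $S'$ is the following stencil of the smaller mesh: it consists of the cells of $S$ that do not touch $v$, together with the fused face if all faces around $v$ belong to $S$. It is thus enough to find a node satisfying \eqref{e:peel} when $n\geq1$.

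Delete every edge that has the same cell on both sides, or has faces outside $S$ on both sides. Then delete all isolated nodes. This changes the cells of $S$ only by null sets and does not change $\cZ(S)$. Let $\nu$ be the number of remaining nodes, and let $m$ be the least value of $m_v(\cZ(S))$ among them. Every remaining edge is in the support of some $\partial T$, $T\in S$, so $m\geq1$. If $m=1$, then \eqref{e:peel} holds. Assume that $m\geq2$.

A simple planar graph on $\nu\geq3$ nodes has at most $3\nu-6$ edges. By \eqref{e:degree}, $(m+1)\nu\leq6\nu-12$, and so
\begin{equation}\label{e:euler1}
m\leq4,\qquad\nu\geq\frac{12}{5-m}.
\end{equation}
Next, consider the incidence graph between the nodes and the $n+1$ faces consisting of the cells of $S$ and the unbounded face. This graph is simple, bipartite, and planar, so it has at most $2(\nu+n+1)-4$ edges. Every node touches at least $m$ cells of $S$, because $z(v,\cdot)$ depends only on the coefficients of the cells touching $v$. At least three nodes also touch the unbounded face, namely the vertices of the convex hull. Hence $m\nu+3\leq2\nu+2n-2$, that is,
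\begin{equation}\label{e:euler2}
2n\geq(m-2)\nu+5 .
\end{equation}
For $m=2,3,4$, the bounds \eqref{e:euler1} and \eqref{e:euler2} give $n\geq3,6,15$, respectively. In each case $n\geq\binom{m+1}2$.
\end{proof}

For the space of all cycles of a graph, planarity is not needed.

\begin{lemma}\label{l:graph}
The space $\cZ$ of all cycles supported on the edges of a finite simple graph $G$ is peelable.
\end{lemma}

\begin{proof}
The space $\cZ^v$ is the cycle space of $G-v$, so again it suffices to verify \eqref{e:peel} at one node when $\cZ\neq0$. Delete all bridges and then all isolated nodes. Now $m_v(\cZ)\geq1$ at every node. Let $\nu$ be the number of nodes, and let $v$ have the least degree $\delta\geq2$. There are at least $\nu\delta/2$ edges, and $\nu\geq\delta+1$. Therefore, by \eqref{e:degree},
\[
\dim\cZ\geq\frac{\nu\delta}2-\nu+1\geq\frac{(\delta+1)(\delta-2)}2+1=\binom\delta2\geq\binom{m_v(\cZ)+1}2.\qedhere
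\]
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\begin{lemma}\label{l:maxrank}
Let $d=2$ and let $\cZ$ be peelable of dimension $n$. For generic $x$, the map $\cZ\ni z\mapsto I_z|_{\PP_k}$ has rank $\min\{n,N_k\}$ for all $k$.
\end{lemma}

\begin{proof}
We first show that, for every sandwiched $J$ of codimension $n$, there is $x$ with $\Phi(\cZ)+J=\cR$. This is trivial for $n=0$. For $n\geq1$, take $v$ from Definition~\ref{d:peel} and $J'$ from Lemma~\ref{l:step}. The space $\cZ^v$ is peelable and its dimension is the codimension of $J'$. The assertion therefore follows by induction and Lemma~\ref{l:step}.

Now fix one such $J$. The determinant $P(x)$ of $\Phi:\cZ\to\cR/J$ is a nonzero polynomial. Suppose that $P(x)\neq0$. For each $k$, either $\fm^{k+1}\subset J$ or $J\subset\fm^{k+1}$. The map $\Phi:\cZ\to\cR/\fm^{k+1}$ is injective in the first case and surjective in the second. The result follows from \eqref{e:rank}.
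\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:planar}, Lemma~\ref{l:maxrank} applies to $\cZ(S)$. Let $P_S$ be the determinant in its proof. By \eqref{e:Phi}, $P_S$ involves only the nodes of $S$, and \eqref{e:maxrank} holds wherever $P_S\neq0$ in $\cA(\cT)$. A mesh has finitely many stencils, and the zero set of $\prod_SP_S$ is closed and has measure zero.
\end{proof}

The same lemma gives the corresponding results for data on edges. For generic nodes, part (i) below extends Hakopian's theorem \cite{Hakopian} from complete graphs to all graphs. Part (ii) covers both families of planar N\'ed\'elec spaces ($l=k-1$ and $l=k-2$); the reduction used in its proof is the cohomological argument of \cite{BZ}.

\begin{corollary}\label{c:edges}
Let $G$ be a finite simple graph with $n$ edges, drawn in the plane with straight edges (crossings are allowed) and generic nodes.
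\begin{enumerate}[(i)]
\item For every $k$, the averages over the edges have rank $\min\{n,N_k\}$ on $\PP_k$.
\item If $G$ is connected, has $N_k$ nodes, and $n=N_k+N_l-1$, then the circulations along the edges are unisolvent for $\nabla\PP_k\oplus(-y_2,y_1)\PP_l$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Join a new node $o$ to every node of $G$. The triangles $z_e=(o,u,v)$, for the edges $e=uv$ of $G$, form a basis of the cycle space of the new graph. By Lemmas~\ref{l:graph} and~\ref{l:maxrank}, there is a position at which the functionals $I_{z_e}$ have maximal rank on every $\PP_k$. By \eqref{e:I}, translating all nodes preserves these ranks, so we may assume that $x_o=0$. For $f$ homogeneous of degree $j$, \eqref{e:cone} gives $I_{z_e}(f)=(j+2)^{-1}\det(x_u,x_v)\avg_ef$. Hence the edge averages have maximal rank at this position, and therefore at a generic one.

(ii) The space has dimension $n$. Suppose that all circulations of an element $F$ vanish. Then $\operatorname{curl}F\in\PP_l$ is annihilated by $I_z$ for every cycle $z$ of $G$. The cycle space has dimension $N_l$, so $\operatorname{curl}F=0$ by Lemmas~\ref{l:graph} and~\ref{l:maxrank}. Since the curl is injective on $(-y_2,y_1)\PP_l$, we have $F=\nabla p$ with $p\in\PP_k$. As $G$ is connected, $p$ takes one value at $N_k$ generic points. Thus $p$ is constant.
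\end{proof}

\section{Proof of Theorem \ref{t:uniform}}\label{s:uniform}

We place the nodes one after another, as in the removal of slivers by perturbation \cite{slivers}. Constants in this section depend only on $k$, $\theta$, and $\varepsilon$.

Let $x^0$ be the given positions and let $h_v$ be the length of the shortest edge at $v$. For interior nodes put $x_v:=x_v^0+\varepsilon h_vw_v$ with $|w_v|\leq1$. The piecewise-linear interpolant of these displacements, extended by zero outside the polygon, has Lipschitz constant at most $C(\theta)\varepsilon$. For $\varepsilon\leq\varepsilon_0(\theta)$, adding it to the identity therefore gives a homeomorphism of the plane. Thus every choice of $w$ yields a triangulation of the same polygon, and its angles are at least $\theta/2$ if $\varepsilon_0$ is small enough.

Let $\mathcal S$ be the set of connected stencils with $N_k$ cells and no boundary nodes. For $S\in\mathcal S$, let $h_S$ be its diameter and $p_S$ the position of one of its nodes, both before the perturbation. The angle condition has two consequences: $h_v$ is comparable to $h_S$ for all nodes $v$ of $S$, and each node belongs to at most a constant number $B$ of stencils in $\mathcal S$. Define
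\[
M_S(w):=\bigg(h_S^{-2}\int_T\Big(\frac{y-p_S}{h_S}\Big)^\gamma dy\bigg)_{T\in S,\ |\gamma|\leq k},\qquad D_S(w):=\det M_S(w),
\]
where the integrals are over the perturbed cells.

The function $D_S$ is a polynomial in the rescaled nodes $(x_v-p_S)/h_S$. This polynomial depends only on the list of oriented triangles of $S$, so it belongs to a finite set determined by $k$. It is nonzero by Theorem~\ref{t:main}. The rescaled nodes range over discs with bounded centres and with radii bounded below. By compactness,
\begin{equation}\label{e:c0}
\max_w|D_S(w)|\geq c_0>0\qquad\text{for all }S\in\mathcal S .
\end{equation}

Let $D$ bound the degrees of the $D_S$. There is $c_1\in(0,1]$ such that, for any nonzero polynomials $p_1,\dots,p_b$ on $\R^2$ with $b\leq B$ and degrees at most $D$, some point $w_*$ of the unit disc satisfies
\begin{equation}\label{e:c1}
|p_i(w_*)|\geq c_1\max_{|w|\leq1}|p_i(w)|\qquad\text{for all }i .
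\end{equation}
To see this, normalise each maximum to be $1$. The maximum of $|p_1\cdots p_b|$ over the disc is then a positive continuous function on a compact set of tuples, and each factor is at least as large as the product.

Now fix the $w_v$ in turn. At each stage, let $\mu_S$ be the maximum of $|D_S|$ over the variables that are still free. When it is the turn of $v$, consider each $S\in\mathcal S$ containing $v$, and freeze its other free variables at a point where $\mu_S$ is attained. This gives at most $B$ polynomials in $w_v$. Choose $w_v$ by \eqref{e:c1}. Each of these $\mu_S$ is multiplied by at least $c_1$, and the others do not change.

A stencil in $\mathcal S$ has at most $3N_k$ nodes. By \eqref{e:c0}, at the end $|D_S|\geq c_0c_1^{3N_k}$ for all $S\in\mathcal S$. The entries of $M_S$ are bounded, so $M_S^{-1}$ is bounded by Cramer's rule. Since $|T|\leq Ch_S^2$, the coefficients of $f\in\PP_k$ in the basis $((y-p_S)/h_S)^\gamma$ are at most $C\max_{T\in S}|\avg_Tf|$. These basis functions are bounded on $K_S$, and \eqref{e:stable} follows.\qed

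\section{Proof of Theorem \ref{t:higher}}\label{s:higher}

\begin{proof}[Proof of part (i)]
Let $j:=\min\{k,d-1\}$ and let $e_1,\dots,e_d$ be the standard basis. For $\epsilon\in\{\pm1\}^j$ and $1\leq i\leq N_k$, let
\[
T(\epsilon,i):=\conv\{\epsilon_1e_1,\dots,\epsilon_je_j,\ e_{j+1},\dots,e_{d-1},\ (i-1)e_d,\ ie_d\}.
\]
These simplices form a mesh: they arise from one simplex by subdividing its edge on the last axis and then reflecting in the first $j$ coordinate hyperplanes.

Move the nodes arbitrarily, and let $p_b^\pm$ be the new position of $\pm e_b$ for $b\leq j$. Let $F_T$ be the series \eqref{e:simplex} of the averages over $T$. By the product formula,
\[
G_i:=\sum_\epsilon\epsilon_1\cdots\epsilon_j\,F_{T(\epsilon,i)}
\quad\text{is a multiple of}\quad
\prod_{b=1}^j\Big(\frac1{1-\xi\cdot p_b^+}-\frac1{1-\xi\cdot p_b^-}\Big).
\]
It is therefore a multiple of $\prod_{b\leq j}\xi\cdot(p_b^+-p_b^-)\in H_j$, which does not depend on $i$. The multiples of this form span a subspace of $\cR/\fm^{k+1}$ of dimension at most $N_{k-j}$. Hence the $G_i$ with $i\leq N_{k-j}+1$ are linearly dependent in $\cR/\fm^{k+1}$. This means that the averages over the $2^j(N_{k-j}+1)$ cells with $i\leq N_{k-j}+1$ are linearly dependent on $\PP_k$.

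It remains to check that $2^j(N_{k-j}+1)\leq N_k$, since we can then add adjacent cells until there are exactly $N_k$. If $k\leq d-1$, then the left side is $2^{k+1}$, and
\[
N_k=\prod_{b=1}^k\Big(1+\frac db\Big)\geq4\cdot2^{k-1}.
\]
If $k=d$, the inequality reads $2^{d-1}(d+2)\leq\binom{2d}d$. It is an equality for $d=3$. When $d$ increases by one, the left side is multiplied by less than $3$ and the right side by more than $3$.
\end{proof}

For part (ii), put $M:=d\Delta$. Each node has at most $M$ neighbours and lies in at most $M$ facets (faces of dimension $d-1$). From now on all cycles are supported on facets of $\cT$, so that $m_v(\cZ)\leq M$. We use the notation of \S\ref{s:infinity}. We say that a subspace $E\subset H_k$ is \emph{attained} if, along some sequence $\tau\to0^+$, each of its elements is a limit in $\cR/\fm^{k+1}$ of elements of $\Phi(\cZ)$.

\begin{lemma}\label{l:attained}
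There is $r=r(d,\Delta)\geq1$ such that, if $m:=m_v(\cZ)\geq1$, then the following hold for generic $t$ and generic positions of the neighbours of $v$.
\begin{enumerate}[(a)]
\item The line $\R\ell^k$ is attained.
\item If $k\geq r$, then some $m$-dimensional space $E\subset\ell^{k-r}H_r$ is attained. This space can be chosen independently of the positions of the nodes that are not neighbours of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $z\in\cZ\setminus\cZ^v$. By \eqref{e:trace}, $g_{z,0}(0)=\sum_\rho z(v,\rho)\det\alpha_\rho$, which is a nonzero polynomial in the $\alpha_u$. By Lemma~\ref{l:coeff}, $\tau^{k+1}\Phi_z\to g_{z,0}(0)\ell^k$.

(b) Take $M$ vectors $\alpha_u\in\R^{d-1}$ such that any $d-1$ of them are linearly independent and no $d$ of the hyperplanes $\eta\cdot\alpha_u=1$ meet. The functions $\det\alpha_\rho/\prod_{u\in\rho}(1-\eta\cdot\alpha_u)$, for all $(d-1)$-element sets $\rho$, are then linearly independent. Indeed, after multiplication by $\prod_u(1-\eta\cdot\alpha_u)$, only the function indexed by $\rho$ is nonzero at the common point of the hyperplanes indexed by $\rho$. Their Taylor polynomials of some degree $r=r(d,M)\geq1$ are therefore independent, and they remain independent for generic $\alpha_u$.

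Let $\cY$ be a complement of $\cZ^v$ in $\cZ$, and define
\[
L_\tau z:=\sum_{|\beta|\leq r}\tau^{|\beta|}g_{z,\beta}(\tau)\,\ell^{k-|\beta|}\eta^\beta\in\ell^{k-r}H_r,\qquad z\in\cY .
\]
By the previous paragraph and \eqref{e:trace}, $|L_\tau z|\geq c\tau^r|z|$ for small $\tau$. By Lemma~\ref{l:coeff}, in $\cR/\fm^{k+1}$,
\[
\tau^{k+1}\Phi_z=L_\tau z+O(\tau|L_\tau z|)+O(\tau^{r+1}|z|)=L_\tau z+O(\tau|L_\tau z|).
\]
Hence any limit point $E$ of the $m$-dimensional spaces $L_\tau\cY$ is attained. The map $L_\tau$ involves only $t$ and the neighbours of $v$.
\end{proof}

Let $b_k:=\dim H_k-\dim H_{k-r}$, where $H_j:=0$ for $j<0$. Then $b_k\leq r(k+1)^{d-2}$.

\begin{lemma}\label{l:gin}
If $F\subset H_k$ has codimension greater than $b_k$, then $k\geq r$ and $F\cap\ell^{k-r}H_r=0$ for generic $t$.
\end{lemma}

\begin{proof}
If $k<r$ then $b_k=\dim H_k$, so $k\geq r$. The condition $F\cap\ell^{k-r}H_r=0$ is Zariski open in the linear form $\ell$ and invariant under scaling, so it suffices to find one such $\ell\neq0$.

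We use Galligo's theorem \cite[Theorems 15.20 and 15.23]{Eisenbud}: in characteristic zero, after a generic linear change of variables, the set of leading monomials of a homogeneous ideal (for a monomial order with $\xi_1>\dots>\xi_d$) is closed under replacing a factor $\xi_j$ by $\xi_i$ with $i<j$. Apply this to the ideal generated by $F$. If, in the new variables, $F$ contained a nonzero multiple of $\xi_d^{k-r}$, then some leading monomial of $F$ would be divisible by $\xi_d^{k-r}$. All monomials in $\xi_1^rH_{k-r}$ would then be leading monomials of $F$. This would give $\dim F\geq\dim H_{k-r}$, a contradiction.
\end{proof}

\begin{proof}[Proof of part (ii)]
Let $C:=2M^2(1+Mr)+1$. We prove by induction on $k\geq-1$, with $N_{-1}:=0$, that
\begin{equation}\label{e:claim}
\dim\cZ\geq N_k+C(k+1)^{d-1}\quad\Longrightarrow\quad\Phi(\cZ)+\fm^{k+1}=\cR\ \text{ for generic }x .
\end{equation}
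By \eqref{e:rank}, this implies the result. The case $k=-1$ is trivial, so let $k\geq0$.

\emph{Step 1: choice of nodes.} Put $\cZ_0:=\cZ$. Choose pairwise non-adjacent nodes $v_1,v_2,\dots$ with $m_i:=m_{v_i}(\cZ_{i-1})\geq1$, where $\cZ_i:=\cZ_{i-1}^{v_i}$. Stop at the first $p$ for which
\begin{equation}\label{e:stop}
m_1+\dots+m_p\geq\dim H_k+Mb_k .
\end{equation}
This is possible. Indeed, suppose that no further node is available after $i$ steps, before \eqref{e:stop} holds. Then $i\leq(1+Mr)(k+1)^{d-1}$, and the cycles in $\cZ_i$ are supported on the at most $iM^2$ facets whose nodes are all neighbours of $v_1,\dots,v_i$. Hence $\dim\cZ\leq iM^2+iM<C(k+1)^{d-1}$, a contradiction.

The sum in \eqref{e:stop} is at most $\dim H_k+Mb_k+M\leq\dim H_k+C(k+1)^{d-2}$. It follows that $\dim\cZ_p\geq N_{k-1}+Ck^{d-1}$. By the inductive hypothesis, we can fix the nodes other than $v_1,\dots,v_p$ so that $\Phi(\cZ_p)+\fm^k=\cR$. We can also arrange that, for each $i$, Lemma~\ref{l:attained} applies to $(\cZ_{i-1},v_i)$ for generic $t$.

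\emph{Step 2: choice of directions.} We choose $t_i$ and an attained space $E_i\subset H_k$ for $i=1,\dots,p$ in turn. Write $F_i:=E_1+\dots+E_i$, with $F_0:=0$.
\begin{itemize}
\item If $F_{i-1}$ has codimension greater than $b_k$, use Lemmas~\ref{l:attained}(b) and~\ref{l:gin} to obtain $\dim F_i=\dim F_{i-1}+m_i$.
\item Otherwise use Lemma~\ref{l:attained}(a), taking $\ell^k\notin F_{i-1}$ if $F_{i-1}\neq H_k$. This is possible because the powers $\ell^k$ span $H_k$.
\end{itemize}
Since the $v_i$ are pairwise non-adjacent, the spaces $E_i$ do not depend on their positions. Suppose that $F_p\neq H_k$. Then the $m_i$ of the steps of the first kind sum to less than $\dim H_k$, and there are at most $b_k$ steps of the second kind. This contradicts \eqref{e:stop}. Hence $F_p=H_k$.

\emph{Step 3: placing the nodes.} We have shown that
\[
F_i+\Phi(\cZ_i)+\fm^{k+1}=\cR
\]
for $i=p$. Suppose that this holds for some $i\geq1$, with $v_{i+1},\dots,v_p$ already placed. Since $E_i$ is attained, the same equality holds for $i-1$ once we put $x_{v_i}:=\tau^{-1}(1,t_i)$ with a suitable small $\tau$. The case $i=0$ gives the conclusion of \eqref{e:claim} for one, and hence for generic, $x$.
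\end{proof}

\appendix

\section{Definition of meshes}\label{s:app}

\begin{definition}[Planar mesh]
A \emph{mesh in $\R^2$} is a finite simple graph drawn with distinct nodes and straight edges, such that no node lies inside an edge and edges meet only at common endpoints. Its \emph{faces} are the connected components of the complement of the drawing, and its \emph{cells} are the bounded faces. For a cell $T$, the number $\partial T(u,v)$ is $1$ if $T$ lies only to the left of the edge from $u$ to $v$, is $-1$ if it lies only to the right, and is $0$ otherwise. Two drawings of the same graph have the \emph{same connectivity} if their cells have the same boundaries $\partial T$.
\end{definition}

Cells need not be convex or simply connected. A hanging node counts as a node of all the cells it touches, and is free to move in both directions.

\begin{definition}[Simplicial mesh]
For $d\geq3$, a \emph{mesh in $\R^d$} is a finite set of nondegenerate $d$-simplices, its \emph{cells}, any two of which are disjoint or intersect in a common face. For a cell $T$, $\partial T$ is the simplicial boundary of the positively oriented simplex. Two meshes with node set $V$ have the \emph{same connectivity} if they have the same oriented cells.
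\end{definition}

\end{document}
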